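\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Sparse cycles and the coarse core theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
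\maketitle

\begin{abstract}
Kapovich and Kleiner proved that a discrete simplicial action of an
$(n-1)$-dimensional duality group $G$ on a coarse $PD(n)$ space gives $G$
the structure of a $PD(n)$ pair, whose peripheral subgroups are the
stabilizers of the deep complementary components of an orbit. We give a
short proof. Using chains which meet every orbit in a finite set, we
identify the dualizing module of $G$, up to a sign twist, with the reduced
$0$-th homology of the complement. The peripheral structure is then read
off from this one module.
\end{abstract}

\section{Introduction}

In this paper we give a new proof of the core theorem of Kapovich and
Kleiner. The model for that theorem is Scott's compact core theorem
\cite{scott}, which provides a finitely generated one-ended group acting
freely and properly on a contractible $3$-manifold with a finite
collection of boundary surface groups. Kapovich and Kleiner found a
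homological counterpart in every dimension. The manifold is replaced by a
{\em coarse $PD(n)$ space}, for instance the universal cover of a closed
aspherical PL $n$-manifold, and the core by a Poincar\'e duality pair of
groups. The definitions are recalled in sections \ref{geom} and
\ref{groups}.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]
\label{main}
Suppose that an $(n-1)$-dimensional duality group $G$ acts discretely and
simplicially on a coarse $PD(n)$ space $X$. Then:

1. The action determines subgroups $F_1,\ldots,F_k\subset G$, canonically
up to conjugacy, for which $(G;\{F_i\})$ is a $PD(n)$ pair.

2. $X$ contains a connected $G$-invariant subcomplex $K$, with $K/G$
compact, such that every component of $X-K$ has stabilizer conjugate to
some $F_i$, and every component of $\ol{X-K}/G$ has one end.
\end{theorem}

The proof in \cite[\S\S4--8]{KK}, which is the only one we know of, works
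with direct and inverse systems of (co)homology groups, between which
duality holds approximately. Its main step is to show that the $F_i$ are
$PD(n-1)$ groups. This is done by Mayer--Vietoris computations in a long
sequence of nested annuli around an orbit, combined with a finiteness
criterion for groups developed for the purpose. A further comparison of
systems computes the relative cohomology of the pair.

We need none of these tools. The only information we take from the
complement of an orbit is its set of components. Call a possibly infinite
chain or cochain {\em sparse} if it involves only finitely many simplices
from each $G$-orbit. Sparse cochains compute $H^*(G;\Z G)$, and the duality
operators of $X$ preserve sparseness. So $H^{n-1}(G;\Z G)$ is the first
homology of the sparse chains. Since $G$ is of type $FP$, a sparse cycle
which stays far from an orbit is a boundary. Hence a sparse $1$-cycle is
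determined up to homology by the complementary components through which it
goes to infinity, counted with multiplicity. For suitable $K$ this gives
\begin{equation}
\label{key}
H^{n-1}(G;\Z G)\simeq \ker\big(\Z[\pi_0(X-K)]\to\Z\big)
\end{equation}
as $G$-modules, up to a twist by the orientation character. Both parts of
the theorem come from this calculation. Part 2 follows because the left
side does not depend on $K$. Part 1 follows by dualizing a finite
resolution of $\Z$; no geometric model for the groups $F_i$ is required.

The proof uses nothing from \cite{KK} except definitions, and otherwise
relies on textbook homological algebra. We also dispense with the
assumption, made in \cite[\S6]{KK}, that the action commutes with the
duality operators up to homotopy. It holds automatically up to sign
(Lemma \ref{sign}), and our argument allows $G$ to reverse orientation.

Several of the ingredients come from earlier work. Deep components, which
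go back to R.~Schwartz, and the device of factoring $C_*(X)$ through a
finite resolution are taken from \cite{KK}. An inverse limit form of
(\ref{key}), for abelian groups, appears in \cite[\S7]{KK} as a consequence
of the machinery described above. The idea of replacing approximate
isomorphisms by support conditions is due to Banerjee and Okun \cite{BO}.
Sparse chains are a simplicial version of their coarse chains of the
complement, and Lemma \ref{duality} is a version of their Alexander duality
theorem. For subgroups of Poincar\'e duality groups, a related calculation
of relative ends was made by Kropholler and Roller \cite{KR}. The
description of $PD(n)$ pairs by their dualizing modules
(Proposition \ref{recognition}) is due in substance to Bieri and Eckmann
\cite[Theorem 4.2, \S6, \S8]{BE}; see also \cite{DD}. We prove it in full,
since it is the step which replaces the annuli. Our contribution is the
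direct equivariant calculation of section \ref{sparse}, and the observation
that it suffices for the whole theorem.

\head{Organization of the paper.} Sections \ref{geom} and \ref{groups}
contain definitions and elementary facts. In section \ref{sparse} we prove
(\ref{key}), and in section \ref{pairs} we extract a $PD(n)$ pair from it.
Section \ref{proof} puts the two together.

\section{Geometric preliminaries}
\label{geom}

{\bf Coarse $PD(n)$ spaces.} Let $X$ be a connected simplicial complex of
bounded geometry; in particular $X$ is locally finite and finite
dimensional. Distances are measured in the $1$-skeleton, and $N_R(K)$ is
the $R$-fold iterated closed star of a subcomplex $K$. Note that
\begin{equation}
\label{star}
N_R(\si)\cap K\neq\emptyset\quad\Longrightarrow\quad\si\subset N_{R+1}(K)
\end{equation}
for every simplex $\si$. The complex $X$ is {\em uniformly acyclic} if for
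each $R$ there is an $R'$ such that every reduced cycle in a subcomplex $K$
of diameter $\le R$ bounds in $N_{R'}(K)$.

Coefficients are integral. The simplicial chains $C_*(X)$ and the finitely
supported cochains $C^*_c(X)$ both have the oriented simplices as a basis.
A homomorphism between two of these groups has {\em displacement $\le R$}
if it takes each simplex $\si$ to a combination of simplices of $N_R(\si)$.

\begin{definition}[{\cite[\S6]{KK}}]
A uniformly acyclic complex $X$ as above is a {\em coarse $PD(n)$ space} if
there are chain maps
$$P:C^{n-*}_c(X)\to C_*(X),\qquad \bar P:C_*(X)\to C^{n-*}_c(X)$$
and chain homotopies from $P\bar P$ and $\bar PP$ to the identity, all of
bounded displacement.\footnote{In \cite{KK} the homotopies are required to
be Lipschitz as maps defined on $X\times[0,1]$. One end being the identity,
this bounds their displacement, and the condition is used there in this
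form.}
\end{definition}

A simplicial automorphism $g$ of such a space acts on
$H^n_c(X)\simeq H_0(X)=\Z$ by a sign $w(g)$. We call $w$ the
{\em orientation character}.

\begin{lemma}
\label{sign}
The map $gPg^{-1}\bar P$ is chain homotopic to $w(g)\cdot id$ by a homotopy
of bounded displacement.
\end{lemma}

\begin{proof}
The chain map $u=gPg^{-1}\bar P-w(g)\cdot id$ has bounded displacement and
induces zero on $H_0(X)$. We construct $h$ with $\partial h+h\partial=u$ by
induction on dimension. If $h$ has been defined, with bounded displacement,
in dimensions below $m$, then for each $m$-simplex $\si$ the chain
$u(\si)-h(\partial\si)$ is a reduced cycle uniformly close to $\si$. By
uniform acyclicity it bounds a chain $h(\si)$ uniformly close to $\si$. The
induction stops at $\dim X$.
\end{proof}

\head{Deep components.} Let a finitely generated group $G$ act freely and
simplicially on $X$. A subcomplex is {\em cocompact} if it is nonempty and
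consists of finitely many $G$-orbits of simplices. If $L$ is cocompact,
then the $N_R(L)$ are cocompact and exhaust $X$. A component of $X-L$ is
{\em deep} if no cocompact subcomplex contains it. We say that a cocompact
subcomplex $K$ is {\em filled} if it is connected and all components of
$X-K$ are deep.

\begin{lemma}
\label{fill}
Let $L$ be a cocompact subcomplex. Then the components of $X-L$ fall into
finitely many orbits, and $L$ is contained in a filled subcomplex.
\end{lemma}

\begin{proof}
The closure of a component $C$ of $X-L$ is a subcomplex contained in
$C\cup L$, and it meets $L$ because $X$ is connected. So $C$ contains an
open simplex with a vertex in $L$. There are finitely many orbits of such
simplices, which proves the first assertion.

As $G$ is finitely generated, we can make $L$ connected by adding finitely
many orbits of edge paths. Now add all components of $X-L$ which are not
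deep. The result is a connected invariant subcomplex. It is cocompact by
the first assertion, and its complementary components are the deep
components of $X-L$.
\end{proof}

\section{Group theoretic preliminaries}
\label{groups}

{\bf Modules.} All modules are left modules; a right action is converted
into a left one by $g\mapsto g^{-1}$. If $w:G\to\{\pm1\}$ is a homomorphism,
then $M^w$ is the module $M$ with the action of each $g$ multiplied by
$w(g)$. For a $G$-set $\Om$ we write $G_\al$ for the stabilizer of
$\al\in\Om$, and
$$\De(\Om):=\ker(\epsilon:\Z\Om\to\Z),$$
where $\epsilon$ is the sum of the coefficients.

An additive map $\phi:M\to\Z$ is {\em $G$-finite} if for each $x\in M$ we
have $\phi(gx)=0$ for all but finitely many $g\in G$. Taking the
coefficient of $1\in G$ identifies $M^*:=\Hom_G(M,\Z G)$ with the module of
$G$-finite maps, on which $G$ acts by $(g\phi)(x)=\phi(g^{-1}x)$
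\cite[VIII.7.4]{Brown}. If $M$ is finitely generated and projective, then
so is $M^*$, and $M^{**}=M$.

\head{Finiteness properties.} A module is of {\em type $FP$} if it has a
{\em finite resolution}, that is, one of finite length by finitely
generated projectives. This property is preserved by extensions, by
twisting, and by induction from a subgroup. A group is of type $FP$ if its
trivial module $\Z$ is. Such a group is finitely generated and
torsion-free, and $\Z$ has a finite resolution whose length is the
cohomological dimension. We will use two more standard facts.

\smallskip
(a) If $M$ is of type $FP$ and $Q_m\to\ldots\to Q_0\to M\to0$ is exact,
with the $Q_j$ finitely generated projective, then the kernel of the first
map is finitely generated (Schanuel's lemma, \cite[VIII.4.3]{Brown}).

(b) A group of finite cohomological dimension is of type $FP$ provided $\Z$
has a resolution, possibly infinite, by finitely generated projectives
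\cite[VIII.6.1]{Brown}.

\head{Permutation modules.} If $F\subset G$ and $M$ is an $F$-module of
type $FP$, then inducing a finite resolution gives a natural isomorphism
\begin{equation}
\label{ind}
\Ext^m_G(\Ind_F^GM,\Z G)\simeq\Ind_F^G\Ext^m_F(M,\Z F).
\end{equation}
Hence, if $\Om$ has finitely many orbits and stabilizers of type $FP$,
\begin{equation}
\label{perm}
\Ext^m_G(\Z\Om,\Z G)\simeq\bigoplus_{\al\in\Om}H^m(G_\al;\Z G_\al),
\end{equation}
where $G$ permutes the summands as it permutes $\Om$. The augmentation
$\epsilon$ induces a $G$-map $r$ from $H^m(G;\Z G)$ to this sum. Its
$\al$-coordinate $r_\al$ is restriction to $G_\al$, followed by the
projection of coefficients $\Z G\to\Z G_\al$. In other words, if we compute
both groups from one projective resolution of $\Z$ over $G$, then $r_\al$
regards a $G$-finite cocycle as a $G_\al$-finite one.

\head{Duality groups and pairs.} A {\em $d$-dimensional duality group} is a
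group $G$ of type $FP$ for which $H^m(G;\Z G)$ vanishes when $m\neq d$ and
is torsion-free when $m=d$. Its cohomological dimension is $d$
\cite[VIII.6.7]{Brown}. It is a {\em $PD(d)$ group} if $H^d(G;\Z G)$ is
infinite cyclic.

Let $G$ be of type $FP$ and dimension $n-1$, let $F_1,\ldots,F_k$ be
subgroups, not necessarily distinct, and put $\Om=\amalg_i\,G/F_i$. The
{\em double} of $G$ over the $F_i$ is the fundamental group of the graph of
groups with two vertex groups $G$, joined by $k$ edges with groups $F_i$.
Two equivalent definitions of a {\em $PD(n)$ pair} $(G;\{F_i\})$ are given
in \cite[\S3]{KK}:

\smallskip
A. The module $\De(\Om)$ is of type $FP$, and the relative cohomology
$H^m(G,\{F_i\};\Z G)=\Ext_G^{m-1}(\De(\Om),\Z G)$ is infinite cyclic for
$m=n$ and zero otherwise.

B. The $F_i$ are $PD(n-1)$ groups, and the double is a $PD(n)$ group.

\smallskip\noindent
We will verify both, so their equivalence is not needed.

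\section{Sparse chains and coarse Alexander duality}
\label{sparse}

In this section $G$ is any group of type $FP$ acting freely and
simplicially on a coarse $PD(n)$ space $X$, with orientation character $w$.

A set of simplices is {\em sparse} if it meets each $G$-orbit in a finite
set, or equivalently, if only finitely many of its members lie in any given
cocompact subcomplex. Let $S_*$ and $S^*$ be the groups of possibly
infinite chains and cochains with sparse support.

By (\ref{star}) and local finiteness, the $R$-neighborhoods of the members
of a sparse set form a locally finite family, and their simplices again
form a sparse set. Therefore every homomorphism of bounded displacement
extends, term by term, to sparse (co)chains, and extension respects sums
and compositions. In particular $S_*$ and $S^*$ are complexes.

\begin{lemma}
\label{duality}
The operator $P$ induces isomorphisms of $G$-modules
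$$H^m(G;\Z G)=H^m(S^*)\simeq H_{n-m}(S_*)^w,$$
with inverses induced by $\bar P$.
\end{lemma}

\begin{proof}
The complex $C_*(X)$ is a free resolution of $\Z$ over $G$, and a cochain
is $G$-finite exactly when it is sparse. Thus $S^*=\Hom_G(C_*(X),\Z G)$
computes $H^*(G;\Z G)$. The operators $P$, $\bar P$ and their homotopies
extend to $S^*$ and $S_*$, so they induce inverse isomorphisms. The
homotopy of Lemma \ref{sign} also extends, so $gP=w(g)Pg$ on cohomology.
\end{proof}

\begin{lemma}
\label{far}
There is a cocompact subcomplex $L$ such that every sparse cycle involving
no simplex of $L$ is the boundary of a sparse chain.
\end{lemma}

\begin{proof}
Let $Q_*$ be a finite resolution of $\Z$, and choose augmentation
preserving $G$-chain maps $C_*(X)\to Q_*\to C_*(X)$. Their composition $f$
is $G$-chain homotopic to the identity. Since $Q_*$ is finitely generated,
the image of $f$ is supported in a cocompact subcomplex $L_0$. So a sparse
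cocycle $\phi$ which vanishes on $L_0$ is cohomologous in $S^*$ to
$\phi\circ f=0$.

Let $R$ bound the displacement of $\bar P$, and put $L=N_{R+1}(L_0)$. If a
sparse cycle $z$ involves no simplex of $L$, then $\bar Pz$ vanishes on
$L_0$ by (\ref{star}). Hence $[\bar Pz]=0$, and $[z]=0$ by
Lemma \ref{duality}.
\end{proof}

Using Lemma \ref{fill}, choose filled subcomplexes $K_0\supset N_1(L)$ and
$K_{j+1}\supset N_1(K_j)$ for $j\ge0$. They exhaust $X$. Put $U_j=X-K_j$,
and let $Y_j=\ol{U_j}$, which is the union of the closed simplices not
contained in $K_j$. Then
\begin{equation}
\label{nest}
X-L\supset Y_0\supset U_0\supset Y_1\supset U_1\supset\ldots
\end{equation}

\begin{proposition}
\label{module}
1. Each of the inclusions $U_j\subset Y_j$ and $Y_{j+1}\subset U_j$ induces
a bijection on components.

2. If $\Om=\pi_0(X-K_0)$, then $H^{n-1}(G;\Z G)\simeq\De(\Om)^w$ as
$G$-modules.
\end{proposition}

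\begin{proof}
The inclusions in part 1 are surjective on components. For the first this
is because $Y_j=\ol{U_j}$. For the second it is because the components of
$U_j$ are deep, so none lies in $K_{j+1}$.

A sparse chain involves only finitely many simplices which are not in
$Y_j$, since these belong to $K_j$. Discarding the simplices of $Y_j$
therefore defines a chain map $S_*\to C_*(X,Y_j)$. As $X$ is acyclic, we
obtain $G$-maps
$$\beta_j:H_1(S_*)\longrightarrow H_1(X,Y_j)
\stackrel{\partial}{\simeq}\De(\pi_0Y_j),$$
compatible with the inclusions $Y_{j+1}\subset Y_j$. We claim that each
$\beta_j$ is an isomorphism.

If $\beta_j[z]=0$, then there is a finite $2$-chain $b$ such that
$z-\partial b$ is supported in $Y_j$. By (\ref{nest}) and Lemma \ref{far},
$[z]=0$. So $\beta_j$ is injective.

Let $C=C_j$ be a component of $Y_j$. By the first paragraph there are
nested components $C_j\supset C_{j+1}\supset\ldots$ of
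$Y_j,Y_{j+1},\ldots$. Pick vertices $v_i\in C_i$, and join $v_i$ to
$v_{i+1}$ by an edge path in $C_i$. Each $K_m$ meets only finitely many of
these paths. Their sum is thus a sparse chain $c$ in $Y_j$ with
$\partial c=-v_j$. Given another component $C'$, construct $c'$ and $v'_j$
in the same way, and let $p$ be an edge path in $X$ from $v'_j$ to $v_j$.
Then $p+c-c'$ is a sparse cycle, and $\beta_j$ takes its class to $C-C'$.
Such differences generate $\De(\pi_0Y_j)$, so the claim is proved.

It follows that $\De(\pi_0Y_{j+1})\to\De(\pi_0Y_j)$ is injective, and hence
so is the composition of surjections
$\pi_0Y_{j+1}\to\pi_0U_j\to\pi_0Y_j$. This proves 1. Part 2 follows from
part 1, the isomorphism $\beta_0$, and Lemma \ref{duality}.
\end{proof}

\begin{remark}
The twist cannot be omitted. If $G=\Z$ acts on $\R^2$ by a glide
reflection, then its generator exchanges the two points of $\Om$. It acts
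by $-1$ on $\De(\Om)$, but trivially on $H^1(G;\Z G)$.
\end{remark}

\section{Recognizing $PD(n)$ pairs}
\label{pairs}

This section is purely algebraic, and independent of the previous one.

\begin{proposition}[cf.\ \cite{BE}]
\label{recognition}
Let $G$ be an $(n-1)$-dimensional duality group, let $w:G\to\{\pm1\}$ be a
homomorphism, and let $\Om=\amalg_{i=1}^kG/F_i$. Suppose there is an
isomorphism of $G$-modules
$$\theta:H^{n-1}(G;\Z G)\to\De(\Om)^w.$$
Then $(G;\{F_i\})$ satisfies conditions A and B of section \ref{groups}.
\end{proposition}

\begin{proof}
Write $d=n-1$, $D=H^d(G;\Z G)$ and $\De=\De(\Om)$. Fix a finite resolution
$Q_*$ of $\Z$ of length $d$.

\step{Step 1. Condition A holds.} Since $G$ is a duality group,
$$0\to Q_0^*\to\ldots\to Q_d^*\to D\to0$$
is a finite resolution of $D$, and its dual is $Q_*$. Twisting by $w$ gives
a finite resolution of $\De$ whose dual is $Q_*^w$. So $\De$ is of type
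$FP$, and $\Ext^m_G(\De,\Z G)$ is infinite cyclic for $m=d$ and zero
otherwise. In particular $\De\ne0$, so $\Om$ has at least two points.

\step{Step 2. Each $F_i$ is of type $FP$.} The module $\Z\Om$ is an
extension of $\Z$ by $\De$, so it is of type $FP$. Suppose that for each
$i$ we have a partial resolution of $\Z$ of length $m$ by finitely
generated free $F_i$-modules, with final kernel $M_i$. Inducing to $G$ and
summing, we get a partial resolution of $\Z\Om$ with final kernel
$\bigoplus_i\Ind_{F_i}^GM_i$. This is finitely generated by fact (a). Since
$\Z G$ is free over $\Z F_i$, each $M_i$ is finitely generated, and the
partial resolutions can be continued. The $F_i$ have cohomological
dimension at most $d$, so fact (b) applies.

\step{Step 3. Each $F_i$ is a $PD(d)$ group.} Apply $\Ext_G(-,\Z G)$ to
$0\to\De\to\Z\Om\to\Z\to0$, and use Step 1 and (\ref{perm}). We find that
$H^m(G_\al;\Z G_\al)=0$ for $m\neq d$, and that the groups
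$D_\al:=H^d(G_\al;\Z G_\al)$ fit into the top row of the following diagram
of abelian groups with exact rows:
\begin{equation}
\label{ladder}
\begin{array}{ccccccccc}
0&\to&D&\stackrel{r}{\longrightarrow}&\bigoplus_{\al}D_\al
 &\longrightarrow&\Z&\to&0\\[3pt]
 &&\downarrow{\scriptstyle\theta}&&\downarrow{\scriptstyle\lambda}&&&&\\[3pt]
0&\to&\De^w&\longrightarrow&(\Z\Om)^w
 &\stackrel{\epsilon}{\longrightarrow}&\Z&\to&0.
\end{array}
\end{equation}
We now construct a map $\lambda$ which makes the square commute and is
{\em diagonal}, that is, a direct sum of maps $\lambda_\al:D_\al\to\Z\al$.

Fix $\al$, and put $F=G_\al$ and $M=\Z[G\al]^w$. For a $G$-module $Q$, an
element $q\in Q$, and an $F$-finite map $\phi:Q\to\Z$, set
$$\langle\phi,q\rangle=\sum_{h\in F}w(h)\,\phi(hq).$$
This depends only on $\phi$ and $q\otimes1\in Q\otimes_F\Z^w$. When $Q$ is
finitely generated and projective, the natural map
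\begin{equation}
\label{pairing}
Q\otimes_F\Z^w\to\Hom_G(Q^*,M),\qquad
q\otimes1\mapsto\Big(\phi\mapsto\sum_{g\in G}w(g)\,\phi(gq)\,g\al\Big)
\end{equation}
is an isomorphism. Indeed, by additivity it is enough to check $Q=\Z G$,
where it is the isomorphism $x\otimes1\mapsto w(x)x^{-1}\al$, $x\in G$,
onto $M$. The coefficient of $\al$ in (\ref{pairing}) is
$\langle\phi,q\rangle$.

Consider the composition of $Q_d^*\to D$, the map $\theta$, and the
projection $(\Z\Om)^w\to M$. Under (\ref{pairing}) it corresponds to some
$q\otimes1$ with $q\in Q_d$. It vanishes on the image of $Q_{d-1}^*$, so
$\partial q\otimes1=0$ by naturality. Hence $\langle\,\cdot\,,q\rangle$
vanishes on the coboundary of every $F$-finite cochain. It therefore
defines an $F$-map $\lambda_\al:D_\al\to(\Z\al)^w$, and by construction
$\lambda_\al r_\al$ is the $\al$-coordinate of $\theta$. Do this for one
$\al$ in each orbit, and extend equivariantly to a diagonal map $\lambda$.
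The $G$-maps $\lambda r$ and $\theta$ have the same coordinate at one point
of each orbit, so they are equal.

The image of $\theta$ is $\De$ and $|\Om|\ge2$, so every coordinate of
$\theta$ is surjective. Thus every $\lambda_\al$ is surjective, and so is
$\lambda$. The map $\Z\to\Z$ which $\lambda$ induces on the right of
(\ref{ladder}) is then surjective, hence bijective. By the five lemma
$\lambda$ is an isomorphism. As it is diagonal, $D_\al\simeq\Z$ for every
$\al$.

\step{Step 4. The double $\Ga$ is a $PD(n)$ group.} Let $T$ be its
Bass--Serre tree, with edge set $E$ and vertex set $V=V_1\amalg V_2$. For
$s=1,2$, the endpoint map $p_s:\Z E\to\Z V_s$ is induced from
$\epsilon:\Z\Om\to\Z$ along the $s$-th inclusion $G\to\Ga$. In the exact
sequence
$$0\to\Z E\xrightarrow{(p_1,-p_2)}\Z V\to\Z\to0$$
the first two modules are of type $FP$. A mapping cone of their resolutions
shows that $\Ga$ is of type $FP$. Apply $\Ext_\Ga(-,\Z\Ga)$ and
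(\ref{perm}). We see that $H^m(\Ga;\Z\Ga)=0$ for $m\neq d,d+1$, and that
the remaining two groups are the kernel and cokernel of a map
$$\rho:\bigoplus_{v\in V}H^d(\Ga_v;\Z\Ga_v)\to
\bigoplus_{e\in E}H^d(\Ga_e;\Z\Ga_e).$$
By (\ref{ind}), the restriction of $\rho$ to the summand of $v$ is a copy
of $\pm r$, with values in the summands of the edges at $v$. By Step 3
these edge summands are infinite cyclic, and they have generators for which
the summand of $v$ maps isomorphically onto the elements with coefficient
sum zero. This remains true if all the generators chosen at $v$ change
sign. Working outward from a root of $T$, we can therefore make the choices
at the two ends of each edge agree. Then $\rho$ becomes the sum of
inclusions
$$\bigoplus_{v\in V}\De(E_v)\to\Z E,$$
where $E_v$ is the set of edges at $v$.

The cokernel of this map is $\Z$, because $T$ is connected. Suppose that
$(x_v)$ is a nonzero element of the kernel. An edge which occurs in $x_v$
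must also occur at its other endpoint, and each nonzero $x_v$ involves at
least two edges. So the edges which occur form a finite nonempty subgraph
with no vertex of valence one, which is impossible in a tree. Thus
$H^d(\Ga;\Z\Ga)=0$ and $H^n(\Ga;\Z\Ga)\simeq\Z$. Together with Step 3 this
is condition B.
\end{proof}

\section{The proof of Theorem \ref{main}}
\label{proof}

The action is discrete, so the stabilizers of simplices are finite. They
are trivial because $G$ is torsion-free. Hence section \ref{sparse}
applies, and we keep its notation. Put $K=K_0$ and $\Om=\pi_0(X-K)$. By
Lemma \ref{fill}, $\Om$ has finitely many orbits. Let $F_1,\ldots,F_k$ be
the stabilizers of a set of orbit representatives.

\head{Proof of 1.} By Propositions \ref{module} and \ref{recognition},
$(G;\{F_i\})$ is a $PD(n)$ pair. Every cocompact subcomplex lies in some
$K_j$, so part 1 of Proposition \ref{module} gives an isomorphism of
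$G$-sets
$$\Om\simeq\varprojlim_{K'}\,\pi_0(X-K'),$$
where $K'$ runs over all cocompact subcomplexes. The right side depends
only on the action. So does the family $\{F_i\}$, up to conjugating its
members and reordering them.

\head{Proof of 2.} The subcomplex $K$ is connected and cocompact, and the
stabilizer of each component of $X-K$ is conjugate to some $F_i$ by
definition. Let $Z$ be a component of $\ol{X-K}/G=Y_0/G$. The compact sets
$Z\cap(K_j/G)$ exhaust $Z$, and their complements in $Z$ are the sets
$Z\cap(U_j/G)$. By Proposition \ref{module} the map
$$\pi_0(U_j/G)=(\pi_0U_j)/G\longrightarrow(\pi_0Y_0)/G=\pi_0(Y_0/G)$$
is a bijection. So each of these complements is nonempty and connected,
and $Z$ has exactly one end. \qed

\end{document}
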